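\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\LPO}{\mathsf{LPO}}
\DeclareMathOperator{\fix}{\mathsf{Fix}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\newcommand{\R}{\mathbb R}
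\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\renewcommand{\setminus}{\smallsetminus}

\title[Semi-conjugacy for countable groups acting on the line]{The Borel complexity of semi-conjugacy for countable groups acting on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible Borel complexities of the semi-conjugacy relation between actions of a countable group on the real line. For cocompact actions, and in particular for minimal actions, we prove that this relation is always essentially hyperfinite. This answers a question of Brum, Gilabert Vio, and Matte Bon.

For arbitrary actions without global fixed points, we prove that the relation is hypersmooth, so that it is either smooth, or bireducible to $\E_0$, or bireducible to $\E_1$. The last case occurs, for instance for the free abelian group of infinite rank and for the commutator subgroup of Thompson's group $F$. For these groups, semi-conjugacy cannot be reduced to the orbit relation of any action of a Polish group.

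The proofs give explicit complete invariants, which are sequences of left-invariant preorders.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of the actions of a countable group $G$ on the real line, that is, of the homomorphisms from $G$ to the group $\homeo_0(\R)$ of increasing homeomorphisms. General references for the subject are the books of Navas \cite{Navas} and of Deroin, Navas, and Rivas \cite{GOD}. We consider actions without global fixed points, called \emph{irreducible}, and we denote by $\Irr(G)$ the space that they form. Two such actions are \emph{semi-conjugate} if some non-decreasing map of the line intertwines them. For \emph{minimal} actions (those whose orbits are all dense) such a map is necessarily a homeomorphism, and one recovers conjugacy in $\homeo_0(\R)$. An irreducible action is \emph{cocompact} if some compact interval meets all its orbits. This holds for minimal actions, and for all irreducible actions of finitely generated groups, but not in general.

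On the circle, the corresponding classification problem has a satisfactory solution: by the work of Ghys \cite{Ghys} and Matsumoto \cite{Matsumoto}, a countable family of numerical invariants decides whether two actions are semi-conjugate. Nothing of this sort exists on the line, and the theory of Borel reducibility makes it possible to measure by how much the problem is harder. Recall that an equivalence relation $E$ on a standard Borel space $X$ is \emph{reducible} to an equivalence relation $E'$ on $X'$ if there is a Borel map $f\colon X\to X'$ such that $x\,E\,y$ is equivalent to $f(x)\,E'\,f(y)$. Two relations are \emph{bireducible} if each is reducible to the other.

\begin{dfn}
Let $\E_0$ and $\E_1$ be the relations of eventual equality of sequences, on $\{0,1\}^\N$ and on $\R^\N$ respectively. An equivalence relation is \emph{smooth} if it is reducible to equality on $\R$, \emph{essentially hyperfinite} if it is reducible to $\E_0$, and \emph{hypersmooth} if it is reducible to $\E_1$.
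\end{dfn}

\subsection{Cocompact actions: essential hyperfiniteness}

When $G$ is finitely generated, Brum, Matte Bon, Rivas, and Triestino \cite[\S 14.4]{BMRT} proved that semi-conjugacy on $\Irr(G)$ is essentially hyperfinite, and that it is not smooth for the free group of rank two. Their upper bound uses the harmonic coordinates of Deroin, Kleptsyn, Navas, and Parwani \cite{DKNP}, which turn semi-conjugacy into the orbit relation of a flow. These coordinates come from a random walk supported on a finite generating set.

The case of countable groups was taken up by Brum, Gilabert Vio, and Matte Bon \cite{BGM}. They proved that semi-conjugacy of cocompact actions is essentially countable, that is, bireducible to a Borel relation with countable classes. Such relations form a much larger class than the essentially hyperfinite ones, and they asked whether essential hyperfiniteness holds for every countable group \cite[\S 1.3]{BGM}. Our first result says that it does.

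\begin{introthm}[Complexity of cocompact actions]\label{t-cocompact}
For every countable group $G$, semi-conjugacy between cocompact actions of $G$ on the line is essentially hyperfinite. In particular, conjugacy between minimal actions of $G$ on the line is either smooth or bireducible to $\E_0$.
\end{introthm}

One cannot obtain this by looking for a substitute for harmonic coordinates. That the space of harmonic actions has no good analogue for countable groups is shown in the appendix of \cite{BGM}. In Proposition \ref{p-normalization} we record a Borel form of this obstruction.

\subsection{General actions: the relation $\E_1$}

An action which is not cocompact has no minimal invariant set, and so there is no minimal or cyclic action to serve as a model for it. These actions are not covered by the results above, and to our knowledge it was not known whether semi-conjugacy is a Borel relation on the whole of $\Irr(G)$. We show that only one new degree of complexity can appear.

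\begin{introthm}[Complexity of irreducible actions]\label{t-general}
For every countable group $G$, semi-conjugacy on $\Irr(G)$ is hypersmooth. It is therefore Borel, and it is either smooth, or bireducible to $\E_0$, or bireducible to $\E_1$.
\end{introthm}

The first two cases are realized by $\Z$ and by the free group of rank two. The third one is excluded for finitely generated groups, but it is common among countable groups.

\begin{introthm}[Groups of maximal complexity]\label{t-E1}
Semi-conjugacy on $\Irr(G)$ is bireducible to $\E_1$ whenever the countable group $G$ satisfies one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{i-rank} The abelianization of $G$ has infinite torsion-free rank.
\item\label{i-micro} $G$ is a subgroup of $\homeo_0(\R)$, the support of each of its elements is bounded from above, and every non-empty open interval contains the support of a non-trivial element.
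\end{enumerate}
\end{introthm}

Condition \ref{i-rank} holds for the free and free abelian groups of infinite rank, and condition \ref{i-micro} holds for the commutator subgroup of Thompson's group $F$. Kechris and Louveau \cite{KL} proved that $\E_1$ is not reducible to the orbit relation of any Borel action of a Polish group. Conjugacy of actions is such an orbit relation, so we get the following.

\begin{cor}[Absence of canonical models]\label{c-models}
For $G$ as in Theorem \ref{t-E1}, there is no Borel map $m\colon\Irr(G)\to\Irr(G)$ such that $m(\varphi)$ is always semi-conjugate to $\varphi$, and semi-conjugate actions have conjugate images.
\end{cor}

Along the way, we show that the existence of a single non-cocompact irreducible action already prevents smoothness (Corollary \ref{c-nonsmooth}). We do not give an algebraic characterization of the groups for which the complexity is $\E_1$.

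\subsection{Strategy and organization}

Every point of the line defines a left-invariant preorder on $G$, and this preorder alone determines the semi-conjugacy class of the action. This dictionary is classical (see \cite{GOD}), and it is also the one used in \cite{BMRT,BGM}. The preorder depends on the point, and it may lose information under a semi-conjugacy. Our approach is to single out points whose preorders are \emph{exactly} preserved by all semi-conjugacies.

After the preliminaries in \S\ref{s-prelim}, we show in \S\ref{s-trichotomy} that every irreducible action is of one of three kinds. For the first kind, a single preorder is a complete invariant. For the second (\S\ref{s-marked}), the good points form a discrete subset of the line, and the invariant is a sequence of preorders up to a shift. For the third (\S\ref{s-elliptic}), the good points are fixed points of larger and larger finitely generated subgroups, and the invariant is the tail of a sequence of preorders. Theorems \ref{t-cocompact} and \ref{t-general} follow in \S\ref{ss-proofs}. No random walk is involved, and the upper bounds from \cite{BMRT,BGM} are not used. Theorem \ref{t-E1} is proved in \S\ref{s-E1}. The example in \S\ref{s-normalization} can be read independently.

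\section{Notation and preliminaries}\label{s-prelim}

Throughout the paper, $G$ is a countable group. We write $g.x$ for $\varphi(g)(x)$ when the action $\varphi$ is clear from the context, and $\fix^\varphi(H)$ for the set of fixed points of a subgroup $H$. If $x\notin\fix^\varphi(H)$ and the orbit $H.x$ is bounded from above, then $\sup H.x$ is the smallest point of $\fix^\varphi(H)$ to the right of $x$, and it does not belong to $H.x$. In particular, all orbits of an irreducible action are unbounded in both directions.

The space $\Hom(G,\homeo_0(\R))$ is Polish for the compact-open topology. The subset $\Irr(G)$ is Borel, as it is defined by the condition that $G.0$ be unbounded in both directions. An irreducible action is cocompact if and only if, for some integer $m$, each interval $[-l,l]$ is covered by finitely many images of $(-m,m)$. This is again a Borel condition.

\subsection{Semi-conjugacy}

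A \emph{semi-conjugacy} from $\varphi\in\Irr(G)$ to $\psi\in\Irr(G)$ is a non-decreasing map $h\colon\R\to\R$, not necessarily continuous, such that $h\circ\varphi(g)=\psi(g)\circ h$ for every $g\in G$. If there is one, we write $\varphi\sim\psi$. The image of $h$ is $\psi$-invariant, hence unbounded in both directions. We can therefore define
\[
h_-(x)=\sup_{t<x}h(t),\qquad h_+(x)=\inf_{t>x}h(t),\qquad h^*(y)=\sup\{t:h(t)\le y\}.
\]
These maps are non-decreasing and equivariant. Thus $h_\pm$ are semi-conjugacies from $\varphi$ to $\psi$, and $h^*$ is a semi-conjugacy from $\psi$ to $\varphi$. In particular $\sim$ is an equivalence relation. We will often use the implications
\begin{equation}\label{e-adjoint}
h(t)\le y\ \Longrightarrow\ t\le h^*(y),\qquad\qquad h(t)>y\ \Longrightarrow\ t\ge h^*(y).
\end{equation}
They show that $h^*$ is right-continuous: if $t>h^*(y)$, then $h(t)>y$, and $h^*(y')\le t$ for every $y'\in(y,h(t))$.

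Cocompactness is invariant under semi-conjugacy. Indeed, if a compact interval $K$ meets all $\psi$-orbits, then the bounded set $h^{-1}(K)$ meets all $\varphi$-orbits.

\subsection{Preorders}

We describe left-invariant total preorders through their signs. Thus, a \emph{preorder} on $G$ is a function $\sigma\colon G\to\{-1,0,1\}$, not identically zero, such that $\sigma(g^{-1})=-\sigma(g)$ and $\{g:\sigma(g)\ge0\}$ is a semigroup. Its \emph{residue} is the subgroup $\sigma^{-1}(0)$. It follows from the definition that if $\sigma(g)\ge 0$ and $\sigma(k)\ge0$, and one of the two is positive, then $\sigma(gk)=1$. Preorders form a Borel subset $\LPO(G)$ of $\{-1,0,1\}^G$.

Given $\varphi\in\Irr(G)$ and $x\in\R$, the \emph{preorder of $x$} is
\[
\sigma^\varphi_x(g)=\sign(g.x-x).
\]
It is a Borel function of $(\varphi,x)$.

\begin{lem}\label{l-preorders}
Let $\varphi,\psi\in\Irr(G)$ and $x,y\in\R$.
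\begin{enumerate}[label=(\roman*)]
\item\label{i-determines} If $\sigma_x^\varphi$ and $\sigma_y^\psi$ agree outside the residue of $\sigma_y^\psi$, and in particular if they are equal, then $\varphi\sim\psi$.
\item\label{i-both} If some semi-conjugacy from $\varphi$ to $\psi$ sends $x$ to $y$, and some semi-conjugacy from $\psi$ to $\varphi$ sends $y$ to $x$, then $\sigma_x^\varphi=\sigma_y^\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Under the assumption of \ref{i-determines}, the inequality $\sigma_x^\varphi(g)\ge0$ implies $\sigma_y^\psi(g)\ge0$. Hence $g.x\le k.x$ implies $g.y\le k.y$. Since $G.x$ is unbounded in both directions, the formula $h(t)=\sup\{g.y:g.x\le t\}$ defines a real-valued map, which is non-decreasing and equivariant. Under the assumption of \ref{i-both}, we have $g.x\ge x$ if and only if $g.y\ge y$, and we apply this to $g$ and to $g^{-1}$.
\end{proof}

For the lower bounds, we need the classical dynamical realization of a preorder to be Borel. This is also used in \cite{BGM}; here is a short construction.

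\begin{lem}\label{l-realization}
There is a Borel map $\LPO(G)\to\Irr(G)$, $\sigma\mapsto\varphi_\sigma$, such that $\sigma$ is the preorder of some point for the action $\varphi_\sigma$.
\end{lem}

\begin{proof}
Fix a probability measure $w$ on $G$ with full support, and set
\[
\alpha(g)=w\{k:\sigma(g^{-1}k)<0\},\qquad \beta(g)=w\{k:\sigma(g^{-1}k)\le0\}.
\]
The interval $J_g=(\alpha(g),\beta(g))$ depends only on the left coset of $g$ modulo the residue. Distinct cosets give disjoint intervals, placed in the order prescribed by $\sigma$. Their total length is $1$, so their union is dense in $(0,1)$. We let $\varphi_\sigma(k)$ be the homeomorphism of $(0,1)$ that maps each $J_g$ affinely onto $J_{kg}$. This defines an action for which the midpoint of $J_1$ has preorder $\sigma$. The action is irreducible, because it permutes the intervals transitively and none of them is extremal. Finally, writing $p(g,q)=(1-q)\alpha(g)+q\beta(g)$, we have
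\[
\varphi_\sigma(k)(t)=\sup\{p(kg,q):g\in G,\ q\in\Q\cap(0,1),\ p(g,q)<t\},
\]
which is a Borel function of $\sigma$. It remains to identify $(0,1)$ with $\R$.
\end{proof}

\subsection{Borel equivalence relations}

We will use the following results.

\begin{thm}\label{t-facts}
Let $E$ be a Borel equivalence relation on a standard Borel space.
\begin{enumerate}[label=(\roman*)]
\item\label{i-DJK} \emph{(Dougherty, Jackson, and Kechris \cite[Theorems 5.1 and 7.1]{DJK}.)} If $E$ is the orbit relation of a Borel action of $\Z$, or if $E$ is hypersmooth and has countable classes, then $E$ is reducible to $\E_0$.
\item\label{i-HKL} \emph{(Harrington, Kechris, and Louveau \cite{HKL}.)} If $E$ is not smooth, then $\E_0$ is reducible to $E$.
\item\label{i-KL} \emph{(Kechris and Louveau \cite{KL}.)} If $E$ is hypersmooth, then $E$ is reducible to $\E_0$ or bireducible to $\E_1$.
\end{enumerate}
\end{thm}

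For any standard Borel space $Z$, eventual equality on $Z^\N$ is hypersmooth. Also, if a space is covered by countably many invariant Borel subsets, and the restriction of $E$ to each of them is essentially hyperfinite (respectively, hypersmooth), then so is $E$. The next lemma is a routine application of reflection.

\begin{lem}\label{l-reflection}
Let $f\colon X\to Z^\N$ be a Borel reduction of an equivalence relation $E$ to eventual equality. If the image under $f$ of every $E$-class is countable, then $E$ is essentially hyperfinite.
\end{lem}

\begin{proof}
Say that a subset of $Z^\N$ is \emph{thin} if it meets every class $[z]$ of eventual equality in a countable set. The analytic set $f(X)$ is thin. If $Y$ is a Polish space and $A\subseteq Y\times Z^\N$ is analytic, then the set of pairs $(y,z)$ such that $A_y\cap[z]$ is uncountable is analytic, by the theorem of Mazurkiewicz and Sierpi\'nski \cite[(29.19)]{Kechris}. Hence $\{y:A_y\text{ is thin}\}$ is co-analytic. This is the hypothesis of the first reflection theorem \cite[(35.10)]{Kechris}, which then provides a thin Borel set $B$ containing $f(X)$. Eventual equality on $B$ is hypersmooth and has countable classes, and we conclude by Theorem \ref{t-facts}.\ref{i-DJK}.
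\end{proof}

\section{A trichotomy for irreducible actions}\label{s-trichotomy}

For $\varphi\in\Irr(G)$ and a finite subset $P\subseteq G$, consider the closed set
\[
C^\varphi(P)=\{x\in\R:g.x\ge x\text{ for every }g\in P\}.
\]
Every semi-conjugacy from $\varphi$ to $\psi$ maps $C^\varphi(P)$ into $C^\psi(P)$. Hence the condition $C^\varphi(P)\neq\varnothing$ is invariant under semi-conjugacy. So is the condition that $C^\varphi(P)$ and $C^\varphi(Q)$ be disjoint, since their intersection is $C^\varphi(P\cup Q)$. Both conditions are Borel, because
\begin{equation}\label{e-closed}
\{(\varphi,s,t):C^\varphi(P)\cap[s,t]\neq\varnothing\}\quad\text{is closed in }\Irr(G)\times\R^2.
\end{equation}

\begin{dfn}\label{d-types}
Let $\varphi\in\Irr(G)$.
\begin{itemize}
\item The action is of \emph{free type} if some point is fixed by all the elements of $G$ that have a fixed point.
\item The action is \emph{marked} by a pair $(P,Q)$ of finite subsets of $G$ if $C^\varphi(P)$ and $C^\varphi(Q)$ are disjoint, and there are points $a\in C^\varphi(P)$ and $b\in C^\varphi(Q)$ with $a<b$.
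\item The action is \emph{locally elliptic} if every finitely generated subgroup of $G$ has a fixed point.
\end{itemize}
\end{dfn}

\begin{prop}[Trichotomy]\label{p-trichotomy}
Every irreducible action is of free type, or marked by some pair, or locally elliptic.
\end{prop}

\begin{proof}
Assume that $\varphi$ is not marked by any pair. Then any two non-empty sets of the form $C^\varphi(P)$ and $C^\varphi(Q)$ intersect, since otherwise $(P,Q)$ or $(Q,P)$ would mark $\varphi$. By induction on the size of $P$, the set $C^\varphi(P)$ is non-empty as soon as $C^\varphi(\{g\})$ is non-empty for every $g\in P$.

Let $N$ be the set of elements of $G$ that have a fixed point. For a finite symmetric subset $P\subseteq N$, the non-empty set $C^\varphi(P)$ consists of common fixed points of $P$. It follows that $N$ is a subgroup, and that each of its finitely generated subgroups has a fixed point. If $N$ itself has a fixed point, then $\varphi$ is of free type.

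Otherwise, the orbit $N.0$ is unbounded in both directions, and we claim that $N=G$, so that $\varphi$ is locally elliptic. Suppose that there is an element $s\in G\setminus N$. Replacing it by its inverse if needed, we have $s.x>x$ for every $x$. Choose $g\in N$ with $g.0>s.0$. At a fixed point $y$ of $g$ we have $g.y<s.y$. By the intermediate value theorem $s^{-1}g$ has a fixed point, which gives $s\in N$, a contradiction.
\end{proof}

The first case of the trichotomy is immediately dealt with.

\begin{lem}\label{l-free}
Two actions of free type are semi-conjugate if and only if they have the same image under the Borel map $\varphi\mapsto\{g\in G:C^\varphi(\{g\})\neq\varnothing\}$.
\end{lem}

\begin{proof}
We have seen that this map is invariant under semi-conjugacy. Conversely, let $x$ be a point fixed by all the elements that have a fixed point. Every other element moves all points in the same direction. Thus $C^\varphi(\{g\})\neq\varnothing$ if and only if $\sigma_x^\varphi(g)\ge0$. So the image of $\varphi$ determines $\sigma_x^\varphi$, and Lemma \ref{l-preorders}.\ref{i-determines} applies.
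\end{proof}

\section{Marked actions: coding by a shift}\label{s-marked}

In this section we fix a pair $(P,Q)$ of finite subsets of $G$, and we write $A^\varphi=C^\varphi(P)$ and $B^\varphi=C^\varphi(Q)$. We denote by $X_{P,Q}$ the set of actions marked by $(P,Q)$. It is Borel, by \eqref{e-closed}.

\begin{dfn}
A \emph{marker} of $\varphi\in X_{P,Q}$ is a point $a\in A^\varphi$ for which there exists $b\in B^\varphi$ such that $a<b$ and $(a,b)\cap A^\varphi=\varnothing$. We denote by $M^\varphi$ the set of markers.
\end{dfn}

The set $M^\varphi$ is non-empty: if $b\in B^\varphi$ lies to the right of some point of $A^\varphi$, then the largest point of $A^\varphi\cap(-\infty,b]$ is a marker. Moreover, there is a point of $B^\varphi$ between any two markers. An accumulation point of $M^\varphi$ would thus belong to $A^\varphi\cap B^\varphi=\varnothing$. Hence every bounded interval contains only finitely many markers.

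\begin{lem}[Rigidity of markers]\label{l-markers}
Let $h$ be a semi-conjugacy from $\varphi\in X_{P,Q}$ to $\psi\in\Irr(G)$. Then $\psi\in X_{P,Q}$, the map $h_+$ restricts to an increasing bijection from $M^\varphi$ to $M^\psi$, and
\[
\sigma^\psi_{h_+(a)}=\sigma_a^\varphi\qquad\text{for every }a\in M^\varphi.
\]
\end{lem}

\begin{proof}
We already know that $A^\psi$ and $B^\psi$ are disjoint. Take $a\in M^\varphi$, and $b\in B^\varphi$ as in the definition of a marker. Set
\[
a'=h_+(a)\in A^\psi\qquad\text{and}\qquad b'=h_-(b)\in B^\psi.
\]
Since $a<b$ we have $a'\le b'$, and the inequality is strict by disjointness. Thus $\psi\in X_{P,Q}$.

\begin{claim}
The point $a'$ is a marker of $\psi$, and $h^*(a')=a$.
\end{claim}

\begin{proof}[Proof of claim]
Let $y\in A^\psi\cap[a',b')$. As $h^*$ is a semi-conjugacy, we have $h^*(y)\in A^\varphi$. We now use \eqref{e-adjoint}. From $h(a)\le y$ we get $h^*(y)\ge a$. From $y<h_-(b)$ we get a point $t<b$ with $h(t)>y$, so that $h^*(y)<b$. Since $(a,b)$ avoids $A^\varphi$, this forces $h^*(y)=a$. In particular $h^*(a')=a$.

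If we had $y>a'=h_+(a)$, there would be a point $t>a$ with $h(t)\le y$, giving $h^*(y)>a$. Therefore $(a',b')\cap A^\psi=\varnothing$, and $a'$ is a marker.
\end{proof}

The equality of preorders follows from Lemma \ref{l-preorders}.\ref{i-both}, applied to $h_+$ and $h^*$. The claim also shows that $h_+$ maps $M^\varphi$ injectively into $M^\psi$, with left inverse $h^*$. Let us apply this last conclusion to the semi-conjugacy $h^*$ in place of $h$. As $h^*$ is right-continuous, we have $(h^*)_+=h^*$, so $h^*$ maps $M^\psi$ injectively into $M^\varphi$. Hence the two restrictions are inverse bijections.
\end{proof}

\begin{prop}\label{p-marked}
The set $X_{P,Q}$ is invariant under semi-conjugacy, and the restriction of semi-conjugacy to it is essentially hyperfinite.
\end{prop}

\begin{proof}
Invariance is part of Lemma \ref{l-markers}. For $\varphi\in X_{P,Q}$, list the markers in increasing order as $(a_i)_{i\in I}$, where $I$ is an interval of $\Z$ and $a_0$ is the marker closest to $0$ (the smaller one, in case of a tie). Let $Z=\LPO(G)\sqcup\{*\}$, and define $c(\varphi)\in Z^\Z$ by
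\[
c(\varphi)_i=\sigma^\varphi_{a_i}\quad\text{if }i\in I,\qquad\qquad c(\varphi)_i=*\quad\text{otherwise}.
\]
If $\varphi\sim\psi$, then $c(\varphi)$ and $c(\psi)$ differ by a shift of indices, by Lemma \ref{l-markers}. Conversely, if they differ by a shift, then some preorder occurs in both sequences, and $\varphi\sim\psi$ by Lemma \ref{l-preorders}.\ref{i-determines}.

Let us check that $c$ is Borel. A point $a\in A^\varphi$ is a marker if and only if there is a rational $q>a$ such that $(a,q]$ avoids $A^\varphi$ and $[a,q]$ meets $B^\varphi$. By \eqref{e-closed}, the set $\{(\varphi,a):a\in M^\varphi\}$ is thus Borel. Its sections are countable, so by the Lusin--Novikov theorem \cite[(18.10)]{Kechris} it is a countable union of Borel graphs. It follows that each $a_i$ is a Borel function of $\varphi$, with Borel domain. So $c$ is a Borel reduction to the orbit relation of the shift on $Z^\Z$, and Theorem \ref{t-facts}.\ref{i-DJK} applies.
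\end{proof}

\section{Locally elliptic actions: coding by tails}\label{s-elliptic}

We come to the case that does not arise for finitely generated groups. Fix an increasing sequence $(G_n)_{n\in\N}$ of finitely generated subgroups whose union is $G$. For $\varphi\in\Irr(G)$, the closed sets $\fix^\varphi(G_n)$ decrease and have empty intersection. Hence every compact interval is disjoint from $\fix^\varphi(G_n)$ for $n$ large enough.

Let $X_+$ (respectively, $X_-$) be the set of irreducible actions for which all the sets $\fix^\varphi(G_n)$ are unbounded from above (respectively, from below). Every locally elliptic action belongs to $X_+\cup X_-$. Indeed, otherwise some $\fix^\varphi(G_n)$ is compact, and then a later one is empty. The sets $X_\pm$ are invariant under semi-conjugacy, since a semi-conjugacy sends fixed points to fixed points, and tends to $\pm\infty$ at $\pm\infty$. They are Borel: for instance, $\varphi\in X_+$ if and only if all the orbits $G_n.0$ are bounded from above. Conjugation by $x\mapsto-x$ exchanges $X_+$ and $X_-$ and preserves the relation $\sim$, so it is enough to study $X_+$.

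\subsection{The invariant}

The role of markers is now played by the suprema of orbits of subgroups.

\begin{lem}[Rigidity of endpoints]\label{l-endpoints}
Let $h$ be a semi-conjugacy from $\varphi$ to $\psi$, and let $H\subseteq G$ be a subgroup. Let $x\in\R$ be such that $H.x$ is bounded from above and $h(x)\notin\fix^\psi(H)$. Then the points $b=\sup H.x$ and $b'=\sup H.h(x)$ satisfy $\sigma_b^\varphi=\sigma_{b'}^\psi$.
\end{lem}

\begin{proof}
Neither $x$ nor $h(x)$ is fixed by $H$, so neither supremum is attained. As the points $k.x$, for $k\in H$, approach $b$ from the left, we have
\[
h_-(b)=\sup_{k\in H}h(k.x)=b'.
\]
By \eqref{e-adjoint} we have $h^*(k.h(x))\ge k.x$ for every $k\in H$, and therefore $(h^*)_-(b')\ge b$. On the other hand, for every $y<b'$ there is $k\in H$ with $h(k.x)>y$, so that $h^*(y)\le k.x<b$. Hence $(h^*)_-(b')=b$, and we conclude by Lemma \ref{l-preorders}.\ref{i-both}.
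\end{proof}

For $\varphi\in X_+$ and $n\in\N$, we set
\[
b_n(\varphi)=\sup G_n.0\qquad\text{and}\qquad f_n(\varphi)=\sigma^\varphi_{b_n(\varphi)}.
\]
These are Borel functions of $\varphi$.

\begin{prop}\label{p-tails}
Two actions $\varphi,\psi\in X_+$ are semi-conjugate if and only if $f_n(\varphi)=f_n(\psi)$ for all sufficiently large $n$. In particular, semi-conjugacy on $X_+$ is hypersmooth.
\end{prop}

\begin{proof}
The equality for a single $n$ gives $\varphi\sim\psi$, by Lemma \ref{l-preorders}.\ref{i-determines}. Conversely, let $h$ be a semi-conjugacy from $\varphi$ to $\psi$. For $n$ large enough, the closed interval between $0$ and $h(0)$ avoids $\fix^\psi(G_n)$. Then $h(0)$ is not fixed by $G_n$, and $\sup G_n.h(0)=b_n(\psi)$. Lemma \ref{l-endpoints} gives $f_n(\varphi)=f_n(\psi)$.
\end{proof}

\subsection{The cocompact case}

The first terms of the sequence $(f_n(\varphi))$ may describe only the action inside an interval that a semi-conjugacy collapses. They can thus take uncountably many values on a single class. For cocompact actions, we can tell in a Borel way how many terms should be discarded.

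\begin{prop}\label{p-cocompact}
Semi-conjugacy between cocompact actions in $X_+$ is essentially hyperfinite.
\end{prop}

\begin{proof}
Let $\psi\in X_+$ be cocompact. The open intervals $I_n(\psi)=(\inf G_n.0,\sup G_n.0)$ increase and exhaust the line. So there is a least integer $\nu(\psi)$ such that the images of $I_{\nu(\psi)}(\psi)$ under $G$ cover $\R$. The function $\nu$ is Borel. Indeed, the images of $I_n(\psi)$ cover $\R$ if and only if each $[-l,l]$ is covered by finitely many intervals $(gk.0,gk'.0)$, with $g\in G$ and $k,k'\in G_n$. Set
\[
f'_n(\psi)=f_n(\psi)\quad\text{if }n\ge\nu(\psi),\qquad\qquad f_n'(\psi)=*\quad\text{otherwise}.
\]
By Proposition \ref{p-tails}, the map $f'=(f_n')_{n\in\N}$ is still a Borel reduction to eventual equality. In view of Lemma \ref{l-reflection}, it is enough to prove the following.

\begin{claim}
For every cocompact $\varphi\in X_+$, the set $\{f'(\psi):\psi\sim\varphi\}$ is countable.
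\end{claim}

\begin{proof}[Proof of claim]
Let $h$ be a semi-conjugacy from $\psi$ to $\varphi$, and write $\nu=\nu(\psi)$. We first observe that $h(0)\notin\fix^\varphi(G_\nu)$. Otherwise $h$ would be constant on the orbit $G_\nu.0$, hence on $I_\nu(\psi)$, hence on each image of this interval. These images form an open cover of $\R$, so $h$ would be constant, which is impossible.

Let $J$ be the connected component of $\R\setminus\fix^\varphi(G_\nu)$ containing $h(0)$. For $n\ge\nu$, Lemma \ref{l-endpoints} shows that $f_n(\psi)$ is the preorder, for the action $\varphi$, of the point $\sup G_n.h(0)$. This point is the minimum of $\fix^\varphi(G_n)\cap[\sup J,+\infty)$. So the whole sequence $f'(\psi)$ is determined by $\varphi$ and by the pair $(\nu,J)$, and there are countably many such pairs.
\end{proof}

This proves the proposition.
\end{proof}

\subsection{Proofs of Theorems \ref{t-cocompact} and \ref{t-general}}\label{ss-proofs}

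The sets $X_+$, $X_-$, and $X_{P,Q}$ form a countable family of Borel subsets of $\Irr(G)$, invariant under semi-conjugacy. By Proposition \ref{p-trichotomy}, the complement $X_0$ of their union consists of actions of free type. Semi-conjugacy is smooth on $X_0$ (Lemma \ref{l-free}), essentially hyperfinite on each $X_{P,Q}$ (Proposition \ref{p-marked}), and hypersmooth on $X_\pm$ (Proposition \ref{p-tails}). Hence it is hypersmooth on $\Irr(G)$, and parts \ref{i-HKL} and \ref{i-KL} of Theorem \ref{t-facts} leave only the three possibilities listed in Theorem \ref{t-general}.

If we restrict to cocompact actions, then by Proposition \ref{p-cocompact} the relation is essentially hyperfinite on all the pieces, and so on their union. Minimal actions form a Borel subset of the cocompact ones, on which semi-conjugacy is conjugacy. The last assertion of Theorem \ref{t-cocompact} then follows from Theorem \ref{t-facts}.\ref{i-HKL}.\qed

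\section{Non-cocompact actions and the relation $\E_1$}\label{s-E1}

\subsection{Lexicographic actions}

Suppose that $G$ is the union of a strictly increasing sequence of subgroups $(H_n)_{n\in\N}$, not necessarily finitely generated. Let $\mathcal O_n$ be the compact space of preorders on $H_{n+1}$ whose residue is $H_n$. In other words, $\mathcal O_n$ is the space of $H_{n+1}$-invariant total orders on the coset space $H_{n+1}/H_n$.

\begin{prop}\label{p-lower}
With notation as above, eventual equality on $\prod_n\mathcal O_n$ is reducible to semi-conjugacy on $\Irr(G)$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item\label{i-lower0} if every $\mathcal O_n$ is non-empty, then semi-conjugacy on $\Irr(G)$ is not smooth;
\item\label{i-lower1} if every $\mathcal O_n$ is uncountable, then it is bireducible to $\E_1$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s=(s_m)\in\prod_m\mathcal O_m$ and $n\in\N$, define
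\[
\sigma_{s,n}(g)=\begin{cases}0&\text{if }g\in H_n,\\ s_m(g)&\text{if }g\in H_{m+1}\setminus H_m\text{ with }m\ge n.\end{cases}
\]
This is a preorder on $G$. Indeed, suppose that $g$ and $k$ have non-negative signs and are not both in $H_n$, and let $m$ be least such that both lie in $H_{m+1}$. Then $s_m(g)$ and $s_m(k)$ are non-negative and not both zero, so $s_m(gk)=1$. Let $\varphi_s$ be the realization of $\sigma_{s,0}$ given by Lemma \ref{l-realization}, and let $x_s$ be a point whose preorder is $\sigma_{s,0}$. The map $s\mapsto\varphi_s$ is Borel.

\begin{claim}
For $n\ge1$, the orbit $H_n.x_s$ is bounded from above, and the preorder of its supremum $b$ is $\sigma_{s,n}$.
\end{claim}

\begin{proof}[Proof of claim]
Take $g\in H_{m+1}\setminus H_m$ with $m\ge n$ and $s_m(g)=1$. For every $k\in H_n$ we have $s_m(k^{-1}g)=1$, that is, $k.x_s<g.x_s$. So $b$ is finite and $b\le g.x_s$. As $H_n\neq H_0$, the point $x_s$ is not fixed by $H_n$. Thus $x_s<b$, and $b\le g.x_s<g.b$. Since $H_n$ fixes $b$, the claim follows.
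\end{proof}

If $s$ and $t$ are eventually equal, then $\sigma_{s,n}=\sigma_{t,n}$ for some $n\ge1$, and $\varphi_s\sim\varphi_t$ by the claim and Lemma \ref{l-preorders}.\ref{i-determines}. Conversely, let $h$ be a semi-conjugacy from $\varphi_s$ to $\varphi_t$. For $n$ large enough, $h(x_s)$ lies strictly between two points of the orbit $H_n.x_t$. Then $h(x_s)$ is not fixed by $H_n$, and $\sup H_n.h(x_s)=\sup H_n.x_t$. Lemma \ref{l-endpoints} and the claim give $\sigma_{s,n}=\sigma_{t,n}$, so $s_m=t_m$ for all $m\ge n$.

A non-empty $\mathcal O_n$ contains two opposite preorders, so in case \ref{i-lower0} we obtain a reduction of $\E_0$, which is not smooth. An uncountable $\mathcal O_n$ is Borel isomorphic to $\R$, so in case \ref{i-lower1} we obtain a reduction of $\E_1$. The reduction in the other direction is Theorem \ref{t-general}.
\end{proof}

\begin{cor}\label{c-nonsmooth}
If $G$ has an irreducible action which is not cocompact, then semi-conjugacy on $\Irr(G)$ is not smooth.
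\end{cor}

\begin{proof}
For such an action and for $n\ge1$, the invariant open set $\bigcup_{g\in G}g.(-n,n)$ is not the whole line. Its complement is then unbounded in both directions, so the connected component $J_n$ containing $0$ is bounded. Two images of $J_n$ are equal or disjoint. Hence the stabilizer $H_n$ of $J_n$ is also the stabilizer of $\sup J_n$, and it is a proper subgroup. Since the intervals $J_n$ increase and exhaust $\R$, the subgroups $H_n$ increase and exhaust $G$. After extracting a subsequence, they increase strictly. The preorder of $\sup J_n$ then restricts to an element of $\mathcal O_n$, and Proposition \ref{p-lower}.\ref{i-lower0} applies.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{t-E1}]
In both cases we apply Proposition \ref{p-lower}.\ref{i-lower1}.

Assume first \ref{i-rank}. The rational vector space $V=G^{ab}\otimes\Q$ has countably infinite dimension. Write it as an increasing union of subspaces $V_n$ with $\dim V_n=2n$, and let $H_n$ be the preimage of $V_n$ in $G$. Every vector of $V$ has a non-zero multiple in the image of $G$, so $H_{n+1}/H_n$ is a torsion-free abelian group of rank two. Its embeddings into $\R$ give uncountably many invariant orders.

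Assume now \ref{i-micro}, and let $H_n$ be the subgroup of elements that fix $[n,+\infty)$ pointwise. These subgroups increase strictly and exhaust $G$. Fix $n$, and choose pairwise disjoint non-empty open intervals $U_i\subset(n,n+1)$, for $i\in\N$. For each $i$, choose an element $g_i\in G$ supported in $U_i$, and a point $x_i\in U_i$ with $g_i(x_i)>x_i$. Choose also a dense sequence $(y_i)_{i\in\N}$ in $(n,+\infty)$, and consider the well-ordered list
\[
x_0,x_1,x_2,\ldots,y_0,y_1,y_2,\ldots
\]
Given $\varepsilon\in\{\pm1\}^\N$, attach the sign $\varepsilon_i$ to $x_i$, and the sign $+1$ to each $y_i$. For $g\in H_{n+1}\setminus H_n$, let $z$ be the first term of the list that is moved by $g$, and let $s_\varepsilon(g)$ be the product of $\sign(g(z)-z)$ with the sign attached to that term. Extended by $0$ on $H_n$, the function $s_\varepsilon$ belongs to $\mathcal O_n$: it describes a lexicographic order on the images of the list, and this order is invariant. As $s_\varepsilon(g_i)=\varepsilon_i$, these preorders are pairwise distinct.
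\end{proof}

\begin{ex}[Abelian groups]
For a countable abelian group $G$, semi-conjugacy on $\Irr(G)$ is smooth if the torsion-free rank is finite, and bireducible to $\E_1$ otherwise. The second assertion is Theorem \ref{t-E1}. For the first one, recall that finitely many commuting elements of $\homeo_0(\R)$ have a common fixed point as soon as each of them has a fixed point. Since $C^\varphi(\{g\})$ is empty or equal to $\R$ when $g$ has no fixed point, no action of $G$ is marked. If the rank is finite, a point fixed by a finitely generated subgroup of full rank is fixed by a non-zero power of every element, hence by $G$. So no irreducible action is locally elliptic. All irreducible actions are thus of free type, and Lemma \ref{l-free} applies.
\end{ex}

\section{A group with no Borel normalization}\label{s-normalization}

For a finitely generated group, harmonic coordinates select a parametrization of each minimal action, well defined up to translation. In view of Theorem \ref{t-cocompact}, one could hope that such a selection always exists if it is only required to be Borel. We show that it does not; compare with the appendix of \cite{BGM}.

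\begin{prop}\label{p-normalization}
Let $G$ be the free group of countably infinite rank. There is no Borel map $r$ from the set of minimal actions of $G$ to itself such that:
\begin{itemize}
\item $r(\varphi)$ is conjugate to $\varphi$ in $\homeo_0(\R)$, for every $\varphi$;
\item if $\varphi\sim\psi$, then $r(\varphi)$ and $r(\psi)$ are conjugate by a translation.
\end{itemize}
\end{prop}

\begin{proof}
Let $W=\bigoplus_{n\in\N}\Z e_n$. Denote by $W_n$ the span of the $e_i$ with $i<n$, and by $W^n$ the span of the other $e_i$. We order $W\times\R$ lexicographically: two elements are compared at the largest index where their $W$-coordinates differ, and by their real coordinates if there is no such index. This order is dense, separable, and has no endpoints, so we can identify its Dedekind completion with $\R$. Addition of $v\in W$ extends to a homeomorphism $T_v$ of this line.

Let $B_n$ be the convex hull of $W_n\times\R$. These are bounded open intervals which increase and exhaust the line. The interval $B_n$ is preserved by $T_v$ for $v\in W_n$, while the intervals $T_v(B_n)$ with $v\in W^n$ are pairwise disjoint. Choose a countable dense subgroup $\Gamma_n$ of $\homeo_0(B_n)$. We extend its elements to the intervals $T_v(B_n)$ so that they commute with $T_v$ for every $v\in W^n$, and then to the rest of the line by the identity. Fix an epimorphism from $G$ onto the free product of the groups $\Gamma_n$.

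For $x\in\Z^\N$, write $x^{(n)}=\sum_{i<n}x_ie_i$, and define an action $\varphi_x$ of this free product, hence of $G$, by
\[
\varphi_x(\gamma)=T_{x^{(n)}}^{-1}\,\gamma\,T_{x^{(n)}}\qquad\text{for }\gamma\in\Gamma_n.
\]
The map $x\mapsto\varphi_x$ is continuous. Since $\varphi_x(\Gamma_n)$ restricts to a dense subgroup of $\homeo_0(B_n)$ for every $n$, the image of $\varphi_x$ is dense in $\homeo_0(\R)$. In particular $\varphi_x$ is minimal and has trivial centralizer. Moreover, for $v\in W$, the homeomorphism $T_{v-v^{(n)}}$ commutes with $\Gamma_n$, and this gives
\begin{equation}\label{e-equivariance}
\varphi_{x+v}=T_v^{-1}\varphi_xT_v.
\end{equation}

Suppose that $r$ exists. For each $x$ there is a unique $k_x\in\homeo_0(\R)$ such that $r(\varphi_x)=k_x\varphi_xk_x^{-1}$. The map $x\mapsto k_x$ has a Borel graph, so it is Borel \cite[(14.12)]{Kechris}. Thus the length $\lambda(x)$ of the interval $k_x(B_0)$ is a positive Borel function on $\Z^\N$. By \eqref{e-equivariance}, the second property of $r$, and the triviality of centralizers, the homeomorphism $k_{x+v}$ is the composition of $k_xT_v$ with a translation. So $\lambda(x+v)$ is the length of $k_x(T_v(B_0))$. For fixed $n$, the intervals $T_{je_n}(B_0)$, with $j\in\Z$, are pairwise disjoint and contained in $B_{n+1}$. Therefore
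\begin{equation}\label{e-summable}
\sum_{j\in\Z}\lambda(x+je_n)<\infty\qquad\text{for every }x\in\Z^\N\text{ and }n\in\N.
\end{equation}

By Baire's theorem, there is $\delta>0$ such that the Borel set $\{\lambda>\delta\}$ is not meager. It is then comeager in some cylinder $U$, obtained by prescribing $x_0,\ldots,x_{n-1}$. The maps $x\mapsto x+je_n$ are countably many homeomorphisms of $U$, so there is a point $x\in U$ such that $\lambda(x+je_n)>\delta$ for all $j\in\Z$. This contradicts \eqref{e-summable}.
\end{proof}

\begin{rem}
The actions $\varphi_x$ are minimal and locally elliptic, since $\varphi_x(\Gamma_m)$ preserves $B_n$ whenever $m\le n$. They are thus among the actions classified by Proposition \ref{p-cocompact}.
\end{rem}

\end{document}
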